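\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\supp{\mathrm{supp}\,}
\def\dt{\partial_t}
\def\dx{\partial_x}
\def\dv{\partial_v}
\def\ek{E_\mathrm{kin}}
\def\ep{E_\mathrm{pot}}
\def\e{\epsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Permanent concentration and mass ejection\\ for the Vlasov-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rein and Taegert constructed smooth solutions of the Vlasov-Poisson system
which follow a collapsing ball of dust and are highly concentrated at some
time. We prove that these solutions stay concentrated for all later times,
and we determine the sharp rates. If $\e$ is the size of the initial
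velocities, then from the collapse time on the maximal density is of exact
order $\e^{-6}$, and the kinetic and potential energies are of exact order
$\e^{-2}$. A ball with radius of order $\e^2$ contains a fixed fraction of
the mass forever, while another fixed fraction is ejected with speed of
order $\e^{-1}$.
\end{abstract}

\section{Introduction}

A homogeneous ball of dust with mass and radius one, released from rest,
stays homogeneous while it contracts under its own gravity. Its radius solves
\begin{equation}\label{adef}
\ddot a=-\frac{1}{a^2},\quad a(0)=1,\quad \dot a(0)=0,
\end{equation}
and vanishes at the time $T=\pi/(2\sqrt2)$, where the dust solution ends.
If the particles are given a small spread of velocities, the ball becomes a
collisionless gas. Its density $f=f(t,x,v)\geq 0$ on phase space,
$x,v\in\R^3$, is governed by the Vlasov-Poisson system
\begin{equation}\label{vlasov}
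\dt f+v\cdot\dx f-\dx U\cdot\dv f=0,
\end{equation}
\begin{equation}\label{poisson}
\Delta U=4\pi\rho,\quad \lim_{|x|\to\infty}U(t,x)=0,\quad
\rho(t,x)=\int f(t,x,v)\,dv.
\end{equation}
Non-negative data in $C^1_c(\R^6)$ give rise to a unique classical solution
for all times, which conserves mass and energy and inherits any rotational
symmetry of the data, cf.~\cite{LP,Pf,Rein07}. For a collisionless gas one can
therefore ask how deep the collapse goes and what is left of it after the
time $T$. These are the questions which we address.

All solutions below are spherically symmetric, i.e., invariant under
simultaneous rotations of $x$ and $v$. We write $r=|x|$ and $w=x\cdot v/r$,
and $m(t,r)$ denotes the mass within the radius $r$, so that
$\dx U=m(t,r)\,x/r^3$. The kinetic and potential energies are given by
\[
\ek(t)=\frac12\iint|v|^2f\,dv\,dx,
\]
\begin{equation}\label{epot}
-\ep(t)=\frac12\int_0^\infty\frac{m^2(t,r)}{r^2}\,dr
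=\int\frac{m(t,r)}{r}\,\rho(t,x)\,dx .
\end{equation}
Rein and Taegert \cite[Thm.~1.1]{RT} proved that $\|\rho\|_\infty$, $\ek$,
$-\ep$, and $\sup_r m/r$ can all be smaller than a given constant $C_1$
initially and larger than a given constant $C_2$ at some later time. That
time precedes the collapse of the corresponding dust ball. We obtain the
conclusion on a whole half line of times, with matching upper and lower
bounds.

\begin{theorem}\label{thm:main}
For any $C_1>0$ and $k\in\N$ there exist constants $T^\ast,c,C,\e_0>0$ and
smooth, spherically symmetric solutions $f_\e$, $0<\e\leq\e_0$, of the
Vlasov-Poisson system with the following properties. The data are compactly
supported, the initial speeds are at most $\e$, $\rho(0)$ is independent
of $\e$, and
\[
\|\rho(0)\|_{C^k},\ \ek(0),\ -\ep(0),\ \sup_{r>0}\frac{m(0,r)}{r}\leq C_1,
\]
but for \emph{all} $t\geq T^\ast$,
\[
\frac{c}{\e^2}\leq
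\|\rho(t)\|_\infty^{1/3},\ \ek(t),\ -\ep(t),\ \sup_{r>0}\frac{m(t,r)}{r}
\leq\frac{C}{\e^2}.
\]
\end{theorem}

For these solutions $\|f_\e\|_\infty$ is of order $\e^{-3}$. No spherically
symmetric solutions with such a bound, bounded mass, and bounded initial
speeds can concentrate at a higher rate, even for an instant,
cf.~Lemma~\ref{lem:apriori}. Theorem~\ref{thm:main} is a consequence of
Theorem~\ref{thm:cold} below, which covers the very data used in \cite{RT} and
also shows that a fixed fraction of the mass is ejected.

Following \cite{RT}, focusing solutions were constructed in the plasma
physics case by Ben-Artzi, Calogero, and Pankavich \cite{BCP} and, with
$\rho(0)$ small in $C^k$, by Zhang \cite{Zh}. These results again concern a
single time. The general relativistic counterpart of \cite{RT}, where a
trapped surface forms, is due to Andr\'easson and Rein \cite{AR}. In the
Newtonian case there is no horizon which could hold the matter together.
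Negative total energy prevents complete dispersion, cf.~\cite{CCSS,DSS}, but
the resulting lower bound on $-\ep(t)$ is no larger than its initial value.
Indeed, among the explicit solutions of Kurth \cite{Ku}, for which $f$ is
unbounded, there are homogeneous balls which start nearly at rest, contract
by an arbitrarily large factor, and then return to their initial state.

The mechanism which prevents such a return in our situation is known from
$N$-body simulations of cold collapse, in particular those of Joyce, Marcos,
and Sylos Labini \cite{JMS}. Particles near the edge of the ball lag behind
and reach the center when the bulk of the matter is already expanding.
They gain energy and escape, which leaves the remaining matter tightly bound.
We are not aware of an earlier proof of this effect for the Vlasov-Poisson
system.

We proceed as follows. As in \cite{RT}, the data are cut from a spatially
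homogeneous solution, and the resulting solution has a homogeneous core. We
first show that this core survives until $a(t)$ is of order $\e^2$. We then
magnify by the factor $\e^{-2}$ and obtain a limiting solution with mass one
and energy zero. The main step is to show that this limit ejects mass,
although we have no description of it after its core has disappeared.
To find an escaping particle we minimize an action functional over paths
which cross the center. Action minimization is a familiar source of unbounded
orbits in celestial mechanics, cf.~\cite{MV}. Here the potential is unknown,
and the minimizer must be shown to lie in the support of the solution.

\section{Solutions with a concentrated remnant}

Let $H\in C^1([0,\infty[)$ be non-negative with $H=0$ on $[1,\infty[$ and
$\int H(|v|^2)\,dv=3/(4\pi)$, and put $H_\e:=\e^{-3}H(\cdot/\e^2)$ for
$\e\in\,]0,1]$. With $a$ as in \eqref{adef},
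\[
h_\e(t,x,v):=H_\e\left(|a(t)v-\dot a(t)x|^2\right),\quad 0\leq t<T,
\]
is the homogeneous solution used in \cite{RT}; its mass function is
$r^3/a^3(t)$. We fix $R_0>1$ and cut-off functions
$\phi_\e\in C^1([0,\infty[)$ such that
\begin{equation}\label{cutoff1}
0\leq\phi_\e\leq1,\quad \phi_\e=1\ \mbox{on}\ [0,1],\quad
\phi_\e=0\ \mbox{on}\ [R_0,\infty[,
\end{equation}
\begin{equation}\label{cutoff2}
\limsup_{\e\to0}\phi_\e(r)<1\ \mbox{for every}\ r>1.
\end{equation}
This includes the cut-offs in \cite{RT}, which vanish for $r>1+\e$, as well
as cut-offs which do not depend on $\e$. Let $f_\e$ be the solution of
\eqref{vlasov}, \eqref{poisson} with data
\[
\mathring f_\e(x,v):=H_\e(|v|^2)\,\phi_\e(|x|).
\]
Its mass is at most $M_0:=R_0^3$.

The function $\tau:=-\dot a$ increases from $0$ to $\infty$ on $[0,T[$, and
\eqref{adef} implies that
\begin{equation}\label{tau}
\frac{d\tau}{dt}=\frac1{a^2},\quad a=\frac{2}{2+\tau^2}.
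\end{equation}
We define $t_\e\in\,]0,T[$ by $\tau(t_\e)=1/\e$. Then
\[
a(t_\e)=\frac{2\e^2}{1+2\e^2},\quad
T-t_\e=\int_{1/\e}^\infty a^2\,d\tau\leq\frac43\e^3 .
\]

Our upper bounds come from a classical argument, which goes back to Batt
\cite{Ba} and Horst \cite{Ho}, cf.~also \cite{Rein07}. We include it since we
need the dependence on the data.

\begin{lemma}\label{lem:apriori}
Let $f$ be a spherically symmetric solution with data
$\mathring f\in C^1_c(\R^6)$ and mass $M>0$, and let
$P(t):=\sup\{|v|\mid (x,v)\in\supp f(s),\ 0\leq s\leq t\}$. Then
\[
P(t)\leq P(0)+C M^{2/3}\|\mathring f\|_\infty^{1/3},\quad t\geq0,
\]
with a universal constant $C$. Each of the quantities
\begin{equation}\label{four}
\|\rho(t)\|_\infty^{1/3},\quad \ek(t),\quad -\ep(t),\quad
\sup_{r>0}\frac{m(t,r)}{r}
\end{equation}
is at most $C'(1+\|\mathring f\|_\infty^{2/3})$, where $C'$ depends only on
upper bounds for $M$ and $P(0)$.
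\end{lemma}

\begin{proof}
Let $A:=(4\pi/3)^2\|\mathring f\|_\infty P^3(t)$ and $r_\ast:=(M/A)^{1/3}$.
On $[0,t]$ we have $\rho\leq 3A/(4\pi)$ and $m\leq\min(Ar^3,M)$. For a
characteristic in the support of $f$ and a unit vector $e$ the function
$\xi=x\cdot e$ therefore satisfies
\[
|\ddot\xi|\leq G(\xi):=\frac{M}{\max(|\xi|,r_\ast)^2},\quad
\int_\R G=4M^{2/3}A^{1/3}.
\]
On an interval where $\xi$ is monotone, $\dot\xi^2$ changes by at most
$2\int_\R G$. Going back to the last zero of $\dot\xi$, or to time $0$ if
there is none, we find that $P^2(t)\leq P^2(0)+8M^{2/3}A^{1/3}$. This implies
the first assertion. The second one follows from the bound on $\rho$ together
with $\ek\leq MP^2/2$, $m/r\leq M^{2/3}A^{1/3}$, and $-\ep\leq M\sup_r m/r$.
\end{proof}

The following theorem is the precise form of our result.

\begin{theorem}\label{thm:cold}
There exist constants $\e_0,c,C>0$, depending on $H$ and the family
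$(\phi_\e)$, such that for $0<\e\leq\e_0$ the solution $f_\e$ has the
following properties.
\begin{itemize}
\item[(a)]
For $0\leq t\leq t_\e$ we have $m(t,r)\leq r^3/a^3(t)$ for all $r\geq 0$, and
\[
f_\e(t,x,v)=h_\e(t,x,v)\ \mbox{for}\
|x|<a(t)\left(1-\e|\dot a(t)|\right),\ v\in\R^3.
\]
\item[(b)]
For all $t\geq0$ the quantities \eqref{four} are at most $C\e^{-2}$, and
$|v|\leq C/\e$ on $\supp f_\e(t)$.
\item[(c)]
There is a set of particles with mass at least $c$ which satisfy
\[
w(t)\geq\frac c\e,\quad |x(t)|\geq\frac c\e\,(t-T)\quad
\mbox{for all}\ t\geq T+C\e^3.
\]
\item[(d)]
For all $t\geq t_\e$, and in particular for all $t\geq T$, the quantities
\eqref{four} are at least $c\,\e^{-2}$, and $m(t,C\e^2)\geq c$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{RT} the core is obtained up to a time whose distance from $T$ is of
order $\e$, so that its density reaches the order $\e^{-2}$. In part (a) these
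orders are $\e^3$ and $\e^{-6}$.

For the cut-offs of \cite{RT} the total mass tends to one. By parts (c) and
(d), for $t>T$ every limit point of $\rho(t)$ as $\e\to0$, in the vague
topology of measures, then has an atom at the origin with mass in $[c,1-c]$.
In this limit the dust ball thus neither bounces back nor turns entirely into
a point mass. We do not determine the mass of the atom or claim that it is
the same for all limit points, and the constants in (c) and (d) are obtained
by compactness.
\end{remark}

Theorem~\ref{thm:cold} is proven in the next section. We first deduce the
theorem stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $H\in C^\infty$ and $\phi_\e=\phi\in C^\infty$ independent of $\e$,
with \eqref{cutoff1} and $\phi(r)<1$ for $r>1$. Then
$\rho(0,x)=3\phi(|x|)/(4\pi)$ and $\ek(0)\leq M_0/2$, so the four initial
quantities are bounded independently of $\e$. For $\omega\in\,]0,1]$ the
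function $\omega^{-1}f_\e(\omega t,x,v/\omega)$ is again a solution. This
scaling multiplies $\rho$ and $m$ by $\omega^2$ and both energies by
$\omega^4$. We fix $\omega$ so small that the initial estimates hold and
apply Theorem~\ref{thm:cold}~(b),~(d) with $T^\ast:=T/\omega$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cold}}

\subsection{Proof of parts (a) and (b) of Theorem~\ref{thm:cold}}

Since $\|\mathring f_\e\|_\infty=\e^{-3}\|H\|_\infty$, part (b) follows from
Lemma~\ref{lem:apriori}.

For part (a) we use co-moving variables, as is done in \cite{RT} for the
characteristics of $h_\e$. We let
\[
y:=\frac xa,\quad u:=av-\dot ax,\quad \mu(\tau,R):=m(t,a(t)R),
\]
and a prime denotes the derivative with respect to $\tau$. By \eqref{adef}
and \eqref{tau} the characteristic system $\dot x=v$, $\dot v=-\dx U$ becomes
\begin{equation}\label{comoving}
y'=u,\quad y''=a\left(1-\frac{\mu(\tau,|y|)}{|y|^3}\right)y,
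\end{equation}
and $(y,u)=(x,v)$ at $\tau=0$. If $\mu\leq R^3$, the force in
\eqref{comoving} is repulsive. We exploit this through the following
observation.

\begin{lemma}\label{lem:compare}
Let $\zeta''=Q\zeta$ on $[s_1,s_2]$, where $Q\geq0$ is bounded and measurable,
and let $l(s):=\zeta(s_1)+\zeta'(s_1)(s-s_1)$. If $l\geq0$ on $[s_1,s_2]$,
then $\zeta\geq l$ there, and $\zeta$ is convex.
\end{lemma}

\begin{proof}
We have $\zeta(s)=l(s)+\int_{s_1}^s(s-\tilde s)\,Q(\tilde s)\,
\zeta(\tilde s)\,d\tilde s$, and every term in the Neumann series for this
Volterra equation is non-negative.
\end{proof}

We fix $\e\in\,]0,1]$, and until part (a) is proven constants may depend
on $\e$. For $0\leq\tau\leq1/\e$ let
\[
\sigma(\tau):=1-\e\tau,\quad \underline\mu(\tau,R):=\min(R,\sigma(\tau))^3,
\quad \mu^\ast:=\max\left(\underline\mu,\min(\mu,R^3)\right).
\]
Our aim is to show that $\mu=\mu^\ast$. Since $0\leq\mu^\ast\leq R^3$ and
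$|\partial_R\mu^\ast|\leq CR^2$, the field $\mu^\ast(\tau,|y|)\,y/|y|^3$ is
Lipschitz continuous in $y$, uniformly in $\tau$. For
$(y_0,u_0)\in\supp\mathring f_\e$ let $y$ be the solution of \eqref{comoving}
with these data, let $y^\ast$ be the corresponding solution with $\mu^\ast$ in
place of $\mu$, and let $p(\tau):=y_0+\tau u_0$. We claim that
\begin{equation}\label{free}
|y^\ast(\tau)|\geq|p(\tau)|,\quad\mbox{and}\quad
y^\ast=p\ \mbox{on}\ [0,\tau]\ \mbox{if}\ |p(\tau)|<\sigma(\tau).
\end{equation}
If $|p(\tau)|<\sigma(\tau)$, then $|p(s)|<\sigma(s)$ on $[0,\tau]$ because
$|u_0|\leq\e$. The modified force vanishes in this region, so $y^\ast=p$.
Otherwise let $s_1\leq\tau$ be the first time with $|p(s_1)|\geq\sigma(s_1)$.
Then $y^\ast$ and $p$ have the same Cauchy data at $s_1$, and
\[
p(s_1)\cdot p(\tau)\geq|p(s_1)|\left(\sigma(s_1)-\e(\tau-s_1)\right)
=|p(s_1)|\,\sigma(\tau)\geq0 .
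\]
We may assume that $p(\tau)\neq0$ and put $e:=p(\tau)/|p(\tau)|$. The affine
function $p\cdot e$ is non-negative on $[s_1,\tau]$, so
Lemma~\ref{lem:compare}, applied to $\zeta=y^\ast\cdot e$, proves
\eqref{free}.

Let $\nu$ be the measure with density $\mathring f_\e$. Integrating first
in $y_0$ we see that $\nu\{|p(\tau)|\leq R\}\leq R^3$. Equality holds for
$R<\sigma(\tau)$, since then only points with $|y_0|<1$ contribute. Hence by
\eqref{free},
\begin{equation}\label{starmass}
\underline\mu(\tau,R)\leq\nu\{|y^\ast(\tau)|\leq R\}\leq R^3,\quad R\geq0 .
\end{equation}
We now consider the bounded functions
\[
d(\tau):=\sup_{R>0}\frac{|\mu-\mu^\ast|(\tau,R)}{R^2},\quad
\Delta(\tau):=\sup_{\supp\mathring f_\e}|y(\tau)-y^\ast(\tau)|.
\]
The Lipschitz bound and Gronwall's lemma yield
$\Delta(\tau)\leq C\int_0^\tau d(s)\,ds$. On the other hand,
$\mu(\tau,R)=\nu\{|y(\tau)|\leq R\}$, so that by \eqref{starmass},
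\[
\underline\mu(\tau,R-\Delta)\leq\mu(\tau,R)\leq(R+\Delta)^3,\quad
R\geq\Delta=\Delta(\tau).
\]
Since $|\mu-\mu^\ast|$ is the distance of $\mu$ from the interval
$[\underline\mu,R^3]$, it is at most $7R^2\Delta$ for $R\geq\Delta$. For
$R<\Delta$ it is at most $CR^3\leq CR^2\Delta$. Thus $d\leq C\Delta$, and
Gronwall's lemma shows that $d=\Delta=0$.

We have proven that $\underline\mu\leq\mu\leq R^3$ and that \eqref{free} holds
for the true characteristics. Consider a point with $|y|<\sigma(\tau)$. If
$f_\e>0$ at this point, then $|u|\leq\e$ by \eqref{free}. Hence
$f_\e=0=h_\e$ if $|u|>\e$. If $|u|\leq\e$, the line $s\mapsto y-(\tau-s)u$,
$0\leq s\leq\tau$, stays in the force-free region $|y|<\sigma(s)$. It is
therefore a characteristic which starts in the unit ball, and
$f_\e=H_\e(|u|^2)=h_\e$. Part (a) is proven. \qed

\medskip

We also need to know that matter from outside the unit ball is still far
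away at the time $t_\e$, compared with the scale $\e^2$.

\begin{lemma}\label{lem:outer}
For every $\delta>0$ there exists $c_\delta>0$ such that for $\e$
sufficiently small, every characteristic in the support of $f_\e$ with
$|x(0)|\geq1+\delta$ satisfies $|x(t_\e)|\geq c_\delta\,\e$.
\end{lemma}

\begin{proof}
Let $\e\leq\delta/2$. Along the characteristic, $y''=Qy$ with $0\leq Q\leq1$.
This fact and \eqref{free} show that $1+\delta/2\leq|y(\tau)|\leq C$ for
$\tau\in[0,1]$, with $C$ independent of $\e$. For such $\tau$ and
$R\geq1+\delta/2$, \eqref{free} also implies that
\[
\mu(\tau,R)\leq\nu\{|y_0|\leq R+\e\}
\leq(R+\e)^3-3\int_1^{1+\delta/2}(1-\phi_\e(r))\,r^2\,dr .
\]
By \eqref{cutoff2} and Fatou's lemma the integral is bounded away from zero
for small $\e$. Since $a\geq2/3$ for $\tau\leq1$, we obtain $Q\geq c_1>0$
on $[0,1]$ for small $\e$, where $c_1$ depends on $\delta$ but not on $\e$.
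By Lemma~\ref{lem:compare}, $\zeta:=y\cdot y_0/|y_0|$ is convex on $[0,1/\e]$
with $\zeta\geq1+\delta-\e\tau$. Hence $\zeta'(1)\geq c_1-\e$ and
$\zeta(1/\e)\geq(c_1-\e)(1/\e-1)$. It remains to multiply by
$a(t_\e)\geq2\e^2/3$.
\end{proof}

\subsection{The behavior near the collapse time}

We magnify the solution by defining
\[
g_\e(t,x,v):=\e^3f_\e\left(t_\e+\e^3t,\,\e^2x,\,v/\e\right),\quad
t\geq-t_\e/\e^3 .
\]
This is a solution of the Vlasov-Poisson system with the same mass, for which
each of the quantities \eqref{four} is multiplied by $\e^2$. We denote its
mass function by $m_\e$, its kinetic energy by $K_\e$, and its potential
energy by $-W_\e$. By part (b) and conservation of energy there are constants
$P$ and $C$, independent of $\e$ and $t$, such that
\begin{equation}\label{gbounds}
0\leq g_\e\leq\|H\|_\infty,\quad g_\e=0\ \mbox{for}\ |v|>P,\quad
|K_\e-W_\e|\leq C\e^2 .
\end{equation}

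To describe the limit $\e\to0$ we introduce the radial, parabolic Kepler orbit
\[
b(z):=\frac{z^{2/3}}{\kappa},\quad z\geq0,\quad
\kappa:=\left(\frac29\right)^{1/3},
\]
which satisfies $\dot b=\sqrt{2/b}$ and $\ddot b=-1/b^2$. For $t\leq0$ we let
\[
\beta(t):=b\left(\tfrac43-t\right),\quad
\theta(t):=-\dot\beta(t)=\left(1-\tfrac34t\right)^{-1/3}\in\,]0,1].
\]
Then $\beta=2/\theta^2$ and $d\theta/dt=1/\beta^2$.

\begin{lemma}\label{lem:limit}
Every sequence $\e_j\to0$ has a subsequence along which $g_\e(t)$ converges
weak-$\ast$ in $L^\infty(\R^6)$ for every $t\in\R$. The limit $g$ is
spherically symmetric and bounded, and it vanishes for $|v|>P$. With
$m$, $K$, $W$ denoting the quantities induced by $g$, the following holds.
\begin{itemize}
\item[(a)]
The field $m(t,r)\,x/r^3$ is bounded and Lipschitz continuous on
$\R\times\R^3$, and $g$ is transported by its characteristic flow.
\item[(b)]
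For $t\leq0$ we have $m(t,r)\leq r^3/\beta^3(t)$ for all $r\geq0$, and
\[
g(t,x,v)=H\left(|\beta(t)v-\dot\beta(t)x|^2\right)\
\mbox{for a.e.}\ (x,v)\ \mbox{with}\ |x|<\beta(t)(1-\theta(t)).
\]
\item[(c)]
For all $t\in\R$ the mass of $g(t)$ equals one, and $K(t)=W(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The masses and spatial densities of $g_\e$ are uniformly bounded, and
$\dt m_\e=-4\pi r^2\int w\,g_\e\,dv$. The fields $m_\e x/r^3$ are therefore
bounded and Lipschitz continuous in $(t,x)$, uniformly in $\e$. We choose a
subsequence along which they converge locally uniformly and $g_\e(0)$
converges weak-$\ast$. Then the measure preserving characteristic flows
converge locally uniformly as well, and $g_\e(t)$ converges weak-$\ast$ to the
function obtained by transporting $g(0)$ with the limiting flow. Since the
velocities are bounded, $m_\e\to m$ pointwise, and (a) is proven.

The function $\beta_\e(t):=\e^{-2}a(t_\e+\e^3t)$ solves the same differential
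equation as $\beta$, with $\beta_\e(0)\to2=\beta(0)$ and
$\dot\beta_\e(0)=-1=\dot\beta(0)$. Hence $\beta_\e\to\beta$ in $C^1$ on
compact subsets of $]-\infty,0]$. By Theorem~\ref{thm:cold}~(a) the assertions
in (b) hold for $g_\e$ and $\beta_\e$, and they pass to the limit.

The mass of $g(t)$ is constant. By (b) it is at least $(1-\theta(t))^3$, which
tends to one as $t\to-\infty$. Lemma~\ref{lem:outer} shows that
$m(0,r)\leq(1+\delta)^3$ for all $r,\delta>0$, so the mass equals one.
By (a) and \eqref{epot}, $K$ and $W$ are Lipschitz continuous, and for a.e.\ $t$,
\[
\dot K=-\iint w\,\frac{m}{r^2}\,g\,dv\,dx
=\int_0^\infty\frac{m\,\dt m}{r^2}\,dr=\dot W .
\]
For $t<0$ we have $W\leq\sup_r m/r\leq1/\beta$. In the core described in (b),
$|v|\leq\theta+1/\beta$ on the support of $g$, and the mass outside the core
is at most $3\theta$. Thus $2K\leq(\theta+1/\beta)^2+3\theta P^2$. Both $K$
and $W$ tend to zero as $t\to-\infty$, and hence $K=W$.
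\end{proof}

\subsection{The existence of escaping characteristics}

The following proposition is the central step of the proof.

\begin{proposition}\label{prop:escape}
For every limit $g$ obtained in Lemma~\ref{lem:limit} there is a time $t$ at
which the set $\{w>\sqrt{2/r}\}$ carries positive mass.
\end{proposition}

We argue by contradiction and assume throughout this subsection that
\begin{equation}\label{noescape}
g(t)=0\ \mbox{a.e.\ on}\ \left\{w>\sqrt{2/r}\right\}\
\mbox{for every}\ t\in\R .
\end{equation}
We shall deduce that most of the mass stays close to the center, which is
incompatible with $K=W$.

It is convenient to write radii in the form $r=b(z)$ and to consider the
exterior mass
\[
n(t,z):=1-m(t,b(z)).
\]
By \eqref{noescape} and Fubini's theorem,
$\frac{d}{dt}b^{-1}(|x(t)|)=\sqrt{r/2}\;w\leq1$ along all characteristics
outside a set of mass zero. Hence
\begin{equation}\label{propagation}
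n(t,z+t-s)\leq n(s,z),\quad s\leq t,\ z\geq0 .
\end{equation}
For $s\leq0$, Lemma~\ref{lem:limit}~(b) implies that
$n(s,\frac43-s)\leq3\theta(s)$, and thus
$n(t,t+\frac43-2s)\leq3\theta(s)$ for $t\geq0$. Together with $n\leq1$ this
yields
\begin{equation}\label{tail}
n(t,t+h)\leq C(1+h)^{-1/3},\quad t,h\geq0 .
\end{equation}
We now fix a final time $\Lambda\geq2$. In this subsection the constants $c$
and $C$ do not depend on $\Lambda$. The quantity which we need to control is
\[
\gamma:=\max\left\{z^{1/3}n(t,z)\mid 0\leq z\leq t\leq\Lambda\right\}.
\]

We consider paths $x=\xi e_1$, $\xi\in\R$, on a line through the origin. The
negative of the potential on this line is
\[
V(t,\xi):=\int_{|\xi|}^\infty\frac{m(t,r)}{r^2}\,dr .
\]
It is bounded and continuous, $\partial_\xi V$ is Lipschitz continuous, and
the solutions of $\ddot\xi=\partial_\xi V$ define characteristics of $g$. We
compare $V$ with the corresponding functions for a contracting and an
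expanding ball of dust with mass one. Let $\alpha$ stand for either $\beta$ on
$]-\infty,0]$ or $b$ on $]0,\infty[$, and put
\[
\begin{array}{lll}
V_\alpha:=\dfrac{3\alpha^2-\xi^2}{2\alpha^3},\quad&
S_\alpha:=\dot\alpha\,\dfrac{3\alpha^2+\xi^2}{2\alpha}\quad&
\mbox{for}\ |\xi|\leq\alpha(t),\\[3mm]
V_\alpha:=\dfrac1{|\xi|},&
S_\alpha:=2\,\mathrm{sign}(\dot\alpha)\sqrt{2|\xi|}\quad&
\mbox{for}\ |\xi|>\alpha(t).
\end{array}
\]
Using $\dot\alpha^2=2/\alpha$ and $\ddot\alpha=-1/\alpha^2$ one checks that
$S_\alpha$ is continuously differentiable with
\[
\dt S_\alpha+\tfrac12(\partial_\xi S_\alpha)^2=V_\alpha,\qquad
S_\beta\leq-2\sqrt{2|\xi|},\qquad S_b\geq2\sqrt{2|\xi|}.
\]
Since $\frac12\dot\xi^2\geq\dot\xi\,\partial_\xi S_\alpha
-\frac12(\partial_\xi S_\alpha)^2$, every $H^1$ path satisfies
\begin{equation}\label{calibration}
\tfrac12\dot\xi^2+V(t,\xi)\geq\frac{d}{dt}S_\alpha(t,\xi)
-(V_\alpha-V)(t,\xi).
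\end{equation}

We choose $\lambda\in\,]0,1[$ with $H(\lambda^2)>0$ and define an initial
time $t_0$ by
\[
\theta(t_0)=\theta_0:=\frac{\lambda^4}{64\Lambda}.
\]
Then $t_0\leq-\Lambda$. With $\beta_0:=\beta(t_0)$ and
$\Phi(\xi):=S_\beta(t_0,\xi)-\lambda\xi/\beta_0$ we consider the action
\[
J(\xi):=\Phi(\xi(t_0))
+\int_{t_0}^\Lambda\left(\tfrac12\dot\xi^2+V(t,\xi)\right)dt
-2\sqrt{2\xi(\Lambda)}+\frac1{\xi(\Lambda)}
\]
on the set
\[
\mathcal A:=\left\{\xi\in H^1([t_0,\Lambda])\mid
|\xi(t_0)|\leq2\beta_0,\ \xi(0)\leq0,\ \xi(\Lambda)\geq1\right\}.
\]
This set is weakly closed, and $J$ is coercive and weakly lower
semicontinuous on it, so a minimizer exists. The boundary terms are chosen
such that a minimizer with $\xi(0)<0$ starts in the support of $g$ and ends
with more than the escape velocity. This is the content of the next proof.

\begin{lemma}\label{lem:active}
Every minimizer $\xi$ of $J$ on $\mathcal A$ satisfies $\xi(0)=0$.
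\end{lemma}

\begin{proof}
Suppose that $\xi(0)<0$. Then $\ddot\xi=\partial_\xi V$ on all of
$[t_0,\Lambda]$, and one-sided variations of the end points show that
\begin{equation}\label{final}
\dot\xi(\Lambda)\geq\sqrt{2/\xi(\Lambda)}+\xi(\Lambda)^{-2},
\end{equation}
\begin{equation}\label{initial}
\begin{aligned}
\dot\xi(t_0)&\leq\Phi'(\xi(t_0))\quad\mbox{if}\ \xi(t_0)<2\beta_0,\\
\dot\xi(t_0)&\geq\Phi'(\xi(t_0))\quad\mbox{if}\ \xi(t_0)>-2\beta_0 .
\end{aligned}
\end{equation}
For $t\leq0$ we let $y:=\xi/\beta$ and $u:=\beta\dot\xi-\dot\beta\xi$, with
values $y_0$ and $u_0$ at $t_0$, and we use $\theta\in[\theta_0,1]$ as the
time variable. As in \eqref{comoving}, $y'=u$ and $y''=Qy$, where $Q\geq0$ by
Lemma~\ref{lem:limit}~(b). The definition of $\Phi$ implies that
\begin{equation}\label{phiprime}
\beta_0\Phi'(\xi(t_0))-\dot\beta(t_0)\,\xi(t_0)\
\begin{cases}
=-\lambda&\mbox{if}\ |y_0|\leq1,\\
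\geq-\lambda&\mbox{if}\ y_0>1.
\end{cases}
\end{equation}

\emph{Case 1: $|y_0|<1-\theta_0$.}
By \eqref{initial} and \eqref{phiprime}, $u_0=-\lambda$.
Lemma~\ref{lem:limit}~(b) shows that $g(t_0)\geq H(\lambda^2)/2$ a.e.\ in a
neighborhood of $(\xi(t_0)e_1,\dot\xi(t_0)e_1)$. If this neighborhood is
small, then by \eqref{final} the flow carries it into $\{w>\sqrt{2/r}\}$ at
time $\Lambda$. This contradicts \eqref{noescape}.

\emph{Case 2: $y_0\geq1-\theta_0$.}
Now $u_0\geq-\lambda$, and Lemma~\ref{lem:compare} implies that
$y\geq1-\theta_0-\lambda(\theta-\theta_0)>0$ on $[\theta_0,1]$. This
contradicts $\xi(0)<0$.

\emph{Case 3: $y_0\leq-(1-\theta_0)$.}
We show that the particle does not reach the center by the time $\Lambda$.
Let $r:=-\xi$ and $\eta:=r-\beta$. There is a time $t_1\in[t_0,0[$ with
\begin{equation}\label{leave}
\eta(t_1)\geq0,\quad \dot\eta(t_1)\geq\lambda/\beta_0,\quad
\theta(t_1)\leq2\theta_0/\lambda\leq1/2 .
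\end{equation}
Indeed, if $y_0\leq-1$ we can take $t_1=t_0$, because by \eqref{initial},
\[
\dot r(t_0)\geq-\sqrt{2/r(t_0)}+\lambda/\beta_0
\geq\dot\beta(t_0)+\lambda/\beta_0 .
\]
If $y_0>-1$, then $u_0=-\lambda$, and $-y$ is convex by
Lemma~\ref{lem:compare}. Hence $-u\geq\lambda$, and $-y$ reaches the value $1$
at a time $t_1$ with $\theta(t_1)\leq\theta_0+\theta_0/\lambda$. At that time
$\dot\eta=-u/\beta\geq\lambda/\beta_0$, and \eqref{leave} holds again.

As long as $\eta\geq0$ we have $\ddot\eta=1/\beta^2-m/r^2\geq0$. Thus
$\dot\eta\geq\lambda/\beta_0=\lambda\theta_0^2/2$ on $[t_1,0]$. Since
$|t_1|=\frac43(\theta(t_1)^{-3}-1)\geq(\lambda/(2\theta_0))^3$, it follows that
\[
r(0)\geq\frac{\lambda^4}{16\,\theta_0}=4\Lambda,\quad
\dot r(0)\geq\dot\beta(0)=-1 .
\]
For $t\in[0,\Lambda]$, and as long as $r\geq\Lambda$, we have
$\dot r\geq-1-t/\Lambda^2\geq-2$ and hence $r\geq2\Lambda$. Therefore
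$\xi(\Lambda)\leq-2\Lambda$, which contradicts $\xi\in\mathcal A$.
\end{proof}

Next we estimate the minimum of $J$ from below and from above. Both bounds
are linear in $\gamma$, and the argument depends on their explicit
coefficients.

\begin{lemma}\label{lem:action}
\begin{itemize}
\item[(a)]
If $\xi\in\mathcal A$ and $\xi(0)=0$, then
$J(\xi)\geq-(4\ln2)\,\kappa\gamma-C\ln\Lambda$.
\item[(b)]
If $\gamma\geq2$, then
$\min_{\mathcal A}J\leq3-3\,(3^{2/3}-1)\,\kappa\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with part (a). For $t\leq0$, Lemma~\ref{lem:limit}~(b) implies that
$m\geq\min(r/\beta,1-\theta)^3$, and hence
\[
V_\beta-V\leq\frac{3}{2\beta}\left(1-(1-\theta)^2\right)
\leq\frac{3\theta}{\beta},\qquad
\int_{t_0}^0\frac{3\theta}{\beta}\,dt
=\int_{\theta_0}^1\frac6\theta\,d\theta\leq C\ln\Lambda .
\]
We integrate \eqref{calibration} with $\alpha=\beta$ on $[t_0,0]$ and with
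$\alpha=b$ on $]0,\Lambda]$. Since $\xi(0)=0$, we have $S_\beta(0,\xi(0))=-3$
and $S_b(t,\xi(t))\to0$ as $t\searrow0$. Moreover,
$\lambda|\xi(t_0)|/\beta_0\leq2$ and $S_b\geq2\sqrt{2|\xi|}$. Thus
\[
J(\xi)\geq-C\ln\Lambda-\int_0^\Lambda(V_b-V)(t,\xi(t))\,dt .
\]
At the radius $r=b(z)$ the mass function of the expanding dust ball equals
$\min(z^2/t^2,1)$, and $dr/r^2=\frac23\kappa z^{-5/3}dz$. For
$z\leq t\leq\Lambda$ we have $n(t,z)\leq N(z):=\min(1,\gamma z^{-1/3})$.
Hence for all $\xi\in\R$,
\[
(V_b-V)(t,\xi)\leq
\frac{2\kappa}3\int_0^t\left(\frac{z^2}{t^2}-1+N(z)\right)_+\frac{dz}{z^{5/3}}
+\frac{2\kappa}3\int_t^\infty n(t,z)\,\frac{dz}{z^{5/3}} .
\]
By \eqref{tail} the second term is at most $C\min(t^{-2/3},t^{-1})$, and its
integral over $[0,\Lambda]$ is at most $C\ln\Lambda$. For the first term we
exchange the order of integration and use the identity
\[
\int_z^\infty\left(\frac{z^2}{t^2}-1+N\right)_+dt=z\left(1-\sqrt{1-N}\right)^2 .
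\]
The time integral of the first term is therefore at most
\begin{align*}
\frac{2\kappa}3\int_0^\infty\left(1-\sqrt{1-N(z)}\right)^2\frac{dz}{z^{2/3}}
&=2\kappa\gamma+2\kappa\gamma\int_0^1\frac{dN}{(1+\sqrt{1-N})^2}\\
&=2\kappa\gamma+4\kappa\gamma\int_0^1\frac{s\,ds}{(1+s)^2}
=(4\ln2)\,\kappa\gamma,
\end{align*}
where we split the integral at $z=\gamma^3$ and substituted $z=\gamma^3/N^3$
in the second part. This proves (a).

As to part (b), let the maximum which defines $\gamma$ be attained at
$(\bar t,\bar z)$. Then $\bar z\geq\gamma^3\geq8$. We test $J$ with the
parabolic orbit which crosses the center at the time $t_c:=\bar t-\bar z/3>0$,
\[
\xi(t):=\mathrm{sign}(t-t_c)\,b(|t-t_c|).
\]
This path belongs to $H^1$, and it lies in $\mathcal A$, because $\xi(0)<0$,
$\xi(\Lambda)\geq b(\bar z/3)\geq1$, and
$|\xi(t_0)|\leq b(2|t_0|)\leq2\beta_0$. Since $\dot\xi=\sqrt{2/|\xi|}$,
\[
\int_{t_0}^\Lambda\left(\frac12\dot\xi^2+\frac1{|\xi|}\right)dt
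=2\sqrt{2|\xi(t_0)|}+2\sqrt{2\xi(\Lambda)} .
\]
Together with $\Phi(\xi(t_0))\leq2-2\sqrt{2|\xi(t_0)|}$ this shows that
\[
J(\xi)\leq3-\int_{t_0}^\Lambda D(t)\,dt,\quad
D(t):=\frac1{|\xi(t)|}-V(t,\xi(t))
=\int_{|\xi(t)|}^\infty\frac{1-m(t,r)}{r^2}\,dr\geq0 .
\]
Consider the times $t=\bar t-\bar z+s$ with $\bar z/3\leq s\leq\bar z$. Then
$|t-t_c|=|s-2\bar z/3|\leq s$, and by \eqref{propagation},
$n(t,s)\geq n(\bar t,\bar z)=\gamma\bar z^{-1/3}$. We restrict the integral
which defines $D(t)$ to $r\leq b(s)$ and obtain
\[
\int_{t_0}^\Lambda D(t)\,dt\geq\frac{\kappa\gamma}{\bar z^{1/3}}
\int_{\bar z/3}^{\bar z}
\left(\left|s-\tfrac23\bar z\right|^{-2/3}-s^{-2/3}\right)ds
=3\,(3^{2/3}-1)\,\kappa\gamma .
\]
The proof of part (b) is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
Since
\[
4\ln2<3<3\,(3^{2/3}-1),
\]
Lemmas~\ref{lem:active} and \ref{lem:action} imply that
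$\gamma\leq C\ln\Lambda$. For $z\leq2t$ we use $n(t,z)\leq n(t,z/2)$ and the
definition of $\gamma$, and for $z>2t$ we use \eqref{tail}. In terms of
$r=b(z)$ the result is
\begin{equation}\label{tight}
1-m(t,r)\leq C\,r^{-1/2}\ln\Lambda,\quad 0\leq t\leq\Lambda,\ r>0 .
\end{equation}
In particular, half of the mass lies within a radius $C(\ln\Lambda)^2$, and
\eqref{epot} shows that $W(t)\geq c\,(\ln\Lambda)^{-2}$ on $[0,\Lambda]$.

Let $\chi\colon[0,\infty[\,\to[0,1]$ be smooth with $\chi=1$ on $[0,1]$ and
$\chi=0$ on $[2,\infty[$, let $R:=\sqrt\Lambda$, and consider the truncated
virial
\[
I(t):=\iint\chi(r/R)\,x\cdot v\,g(t,x,v)\,dv\,dx,\quad |I(t)|\leq2P\sqrt\Lambda .
\]
We differentiate along the flow and use \eqref{epot}, the identity $K=W$, and
\eqref{tight} to find that on $[0,\Lambda]$,
\begin{align*}
\dot I&=\iint\left(\chi(r/R)\left(|v|^2-\frac mr\right)
+\frac rR\,\chi'(r/R)\,w^2\right)g\,dv\,dx\\
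&\geq2K-W-C\left(1-m(t,R)\right)
\geq\frac{c}{(\ln\Lambda)^2}-\frac{C\ln\Lambda}{\Lambda^{1/4}} .
\end{align*}
Hence
\[
\frac{c\,\Lambda}{(\ln\Lambda)^2}-C\Lambda^{3/4}\ln\Lambda\leq4P\sqrt\Lambda
\]
for all $\Lambda\geq2$. This fails for large $\Lambda$, so \eqref{noescape}
cannot hold.
\end{proof}

\subsection{Proof of parts (c) and (d) of Theorem~\ref{thm:cold}}

Suppose that a mass function is bounded by $M$. Along a characteristic with
$w>0$,
\begin{equation}\label{monotone}
\frac{d}{dt}\left(\frac{w^2}2-\frac Mr\right)
=w\left(\frac{|x\times v|^2}{r^3}+\frac{M-m}{r^2}\right)\geq0 .
\end{equation}
For every $\delta>0$ the set
\[
\Omega_\delta:=\left\{(x,v)\ \Big|\ w>0,\
\frac{w^2}2-\frac{M_0}r>\delta\right\}
\]
is therefore forward invariant under the characteristic flow of each $g_\e$.
We claim that there exist $\delta,t_\ast,\e_0>0$ such that
\begin{equation}\label{ejected}
\iint_{\Omega_\delta}g_\e(t_\ast,x,v)\,dv\,dx\geq\delta,\quad 0<\e\leq\e_0 .
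\end{equation}
Otherwise there are $\e_j\leq1/j$ such that the mass of $g_{\e_j}(j)$ in
$\Omega_{1/j}$ is less than $1/j$. By forward invariance the mass of
$g_{\e_j}(t)$ in $\Omega_\delta$ tends to zero for all fixed $t$ and
$\delta$. A limit $g$ of this sequence as in Lemma~\ref{lem:limit} thus has no
mass in any $\Omega_\delta$ at any time. But by
Proposition~\ref{prop:escape} there are $\delta>0$ and a set of
characteristics of $g$ with positive mass which at some time satisfy $w>0$
and $w^2/2-1/r>2\delta$. By \eqref{monotone} with $M=1$ these inequalities
persist. Hence $r$ grows at least at the rate $2\sqrt\delta$, and after a
finite time all these characteristics lie in $\Omega_\delta$. This
contradiction proves \eqref{ejected}.

The particles counted in \eqref{ejected} satisfy $w\geq\sqrt{2\delta}$ for
$t\geq t_\ast$, and hence $r\geq\sqrt{2\delta}\;t/2$ for $t\geq2t_\ast$. In the
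original variables this is part (c), since $t_\e<T$.

It also follows that $K_\e(t)\geq\delta^2$ for $t\geq t_\ast$. After
decreasing $\e_0$, \eqref{gbounds} gives $W_\e(t)\geq\delta^2/2$ for these
times. To cover the interval $[0,t_\ast]$ we apply part (a) at the time when
$\e\tau=1/2$. At that time $a\leq8\e^2$, and the core has mass $1/8$ and
radius at most $4\e^2$. By \eqref{tau} that time precedes $t_\e$ by at most
$32\e^3$. The velocity bound in \eqref{gbounds} now shows that
\[
m_\e\left(t,4+P(32+t_\ast)\right)\geq\frac18,\quad 0\leq t\leq t_\ast,
\]
and \eqref{epot} yields a positive lower bound for $W_\e$ on this interval.
Using \eqref{gbounds} once more we conclude that for some $c>0$ and all
sufficiently small $\e$,
\[
W_\e(t)\geq c,\quad K_\e(t)\geq c,\quad t\geq0 .
\]

Finally, $m_\e\leq\min(Cr^3,M_0)$, so that $\int_0^\infty m_\e r^{-2}dr\leq C$.
For any $R>0$ and $t\geq0$, \eqref{epot} therefore implies that
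\[
c\leq W_\e(t)\leq C\,m_\e(t,R)+\frac{M_0^2}{2R}.
\]
With $R:=M_0^2/c$ we obtain $m_\e(t,R)\geq c/(2C)$ for all $t\geq0$. This also
bounds $\sup_r m_\e/r$ and the maximum of the spatial density of $g_\e$ from
below. Scaling back gives part (d), and Theorem~\ref{thm:cold} is proven. \qed

\end{document}
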